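\documentclass[reprint,prl,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1.}\ }

\begin{document}

\title{From critical points to entire phases: proven convergence rates\\ for scaling forms with singular corrections to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hathcock and Sethna observed numerically that a critical scaling form, matched to low- and high-temperature series, approximates Ising thermodynamics at all temperatures with exponentially decreasing error. We establish when such convergence is possible. For the 2D Ising model we prove that their scheme asymptotically gains a factor of 2 per series coefficient, and we raise this to $e^\pi\approx 23$ with the same coefficients. Without an exact solution or a duality, we prove uniform exponential convergence of a modified scheme for any system with a convergent normal form and a known scaling function, keeping finitely many irrelevant fields to all orders. Generically, the high-temperature series also determines the field-dependent free energy around the critical point, coexistence line included. If only the exponents are used, the best possible error from $N$ coefficients with $r$ generic irrelevant fields is $\exp(-N^{(r+1)/(2r+1)+o(1)})$.
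\end{abstract}

\maketitle

The renormalization group (RG) predicts more than the leading power laws at a critical point. It expresses the free energy as a universal function of nonlinear scaling fields, plus an analytic background~\cite{wegner,aharony,raju}. Hathcock and Sethna proposed fixing these nonuniversal functions with series computed far from the transition, so that the scaling form covers the adjoining phases~\cite{HS,review}. Their evidence for exponential convergence is numerical. In 2D they compare with Onsager's solution. In 3D they mainly compare successive approximations, which keep at most one singular correction. In this Letter we prove their 2D result in the self-dual coordinate, improve its rate, and extend exponential convergence to normal forms with \emph{singular corrections to all orders}.

Why is a theory of convergence needed? The intended applications, liquids and nuclear matter, offer no exact solution to check against. They also have irrelevant fields, and the powers of even one such field generate infinitely many distinct singularities at the critical point. We will see that plain matching can diverge, and that knowing every exponent is in general not enough for exponential convergence.

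Known singularities have often been built into series extrapolations; Ref.~\cite{gonzalez} is a recent Ising example. The closest rigorous work is by Costin and Dunne~\cite{CD}. They prove that re-expansion in a uniformizing coordinate is optimal at regular points, and they show how to eliminate a single power-law or logarithmic singularity. We need estimates that stay uniform up to a point where infinitely many singular terms meet.

Our main idea is to circle the critical point in the complex temperature plane. The scaling fields return to their values after each turn, while the universal function changes in a known way. It follows that finitely many Riemann sheets control all the others. A series determines finitely many sheets with exponential accuracy, and the maximum principle carries that accuracy to $T_c$.

We find that (1) the 2D matching scheme is limited by the antiferromagnetic singularity and can be made much faster; (2) a known scaling function guarantees exponential convergence, with no special coordinate or symmetry; and (3) exponents alone give a stretched exponential, whose optimal power we compute. Proofs are in the Supplemental Material. Throughout, $C$ and $c$ denote positive constants that do not depend on the order of approximation.

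We begin with the square lattice. Let $X=e^{-2/T}$ and $X_c=\sqrt2-1$. The singular part of Onsager's free energy~\cite{onsager} is
\begin{equation}\label{F}
F=\frac1{2\pi}\int_0^\pi\log\big[1+\sqrt{1-m\cos^2\vartheta}\,\big]d\vartheta ,
\end{equation}
with $m=16X^2(1-X^2)^2/(1+X^2)^4$. The self-dual coordinate $v$ of Ref.~\cite{HS} is a multiple of
\begin{equation}
w=\frac{X_c-X}{X_c(1+X_cX)},
\end{equation}
and the physical temperatures correspond to $0\le z=w^2\le1$. The matching approximant of order $2n$ is
\begin{equation}\label{Fn}
F_n=\sum_{j=1}^n a_jz^j\log z+\sum_{j=0}^n b_jz^j ,
\end{equation}
with coefficients chosen to reproduce the low-temperature series of $F$ through $X^{2n}$. Only even powers of $X$ occur in that series.

There is a better use for the same coefficients. Write the series as $F=\sum_j f_jm^j$ and form
\begin{equation}\label{phi}
\phi(y)=\sum_j f_j\,4^j\binom{2j}{j}^{-1}y^j .
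\end{equation}
This Abel transform turns the logarithm into a square root. Let $q(y)=e^{-\pi K(1-\mu)/K(\mu)}$ be the elliptic nome of the parameter $\mu=(1-\sqrt{1-y})/2$. Re-expand $\phi=\sum_j\phi_jq^j$, truncate, and transform back:
\begin{equation}\label{Fhat}
\hat F_n=\sum_{j=0}^n\frac{\phi_j}{\pi}\int_0^\pi q(m\cos^2\vartheta)^j\,d\vartheta .
\end{equation}
The construction follows the strategy of Ref.~\cite{CD}. Like the choice of $v$, it is guided by the positions of the complex singularities.

\head{Theorem 1}
(a) $F=a(z)\log z+b(z)$ with $a,b$ analytic in $|z|<1$, so the critical expansion in $v$ converges for all $0<T<\infty$.
(b) $\limsup_{n}\,(\sup_T|F-F_n|)^{1/n}=1/2$.
(c) With $\sigma_1$ the sum of divisors, at every temperature
\begin{equation}\label{nomebound}
0\le\hat F_n-F\le 8\sum_{j>n,\ j\ \rm odd}\frac{\sigma_1(j)}{j}\,e^{-\pi j}.
\end{equation}

Parts (a) and (b) prove the corresponding numerical findings of Ref.~\cite{HS}. The rate $1/2$ is set by the antiferromagnetic point $X=-X_c$. Part (c) replaces it by $e^{-\pi}$. At sixth order ($n=3$) the bound is below $1.5\times10^{-6}$, a relative error below $7\times10^{-6}$, compared with the $5\times10^{-3}$ reported for $F_3$.

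Can the special coordinates be dispensed with? Plain matching will not do: the approximants~\eqref{Fn} are unbounded even for the function $1/(2-z)$. We therefore separate two tasks, carrying the series across the phase and fitting the normal form.

Let $f$ be a thermodynamic function in one phase. Choose $t$ linear in the series variable, with $t=0$ at $T_c$ and $t=1$ at the expansion point. The data are the first $N$ Taylor coefficients at $t=1$. With $r$ irrelevant fields the normal form is
\begin{equation}\label{nf}
f=f_a(t)+\tilde h_1(t)\,\tilde t^{\gamma}\,\mathcal F(\tilde u_1\tilde t^{\theta_1},\dots,\tilde u_r\tilde t^{\theta_r}).
\end{equation}
Here $\gamma=2-\alpha$ and $\tilde h_1=1$ for the free energy, while $\gamma=\beta$ for the magnetization. The functions $f_a,\tilde h_1,\tilde t,\tilde u_i$ are analytic at $t=0$, with $\tilde t(0)=0<\tilde t'(0)$, and $\mathcal F$ is analytic at the origin.

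It is convenient to work more generally. Put $s=-\log t$ and $g(s)=f(e^{-s})$, and fix $s_0\ge0$ and $0<\eta\le1$. We make three assumptions.

(i) $g$ is analytic in
\begin{equation}
\Omega=\{\re s>s_0\}\cup\{\re s>-\eta,\ |\im s|<\eta\}.
\end{equation}

(ii) For $\re s>s_0$,
\begin{equation}\label{Psi}
g(s)=\Psi\big(p(e^{-s}),s\big).
\end{equation}
The \emph{known} function $\Psi$ is analytic for $\re s>s_0$ and $p$ in an open set $U$ of finite dimension. The \emph{unknown} map $p(t)$ is analytic in $|t|<e^{-s_0}$, with values in a given compact set $P\subset U$.

(iii) $|g|$ and $|\Psi|$ are at most $M(1+|s|)^k$. For real $s$, $|\Psi(p,s)-\Psi(p,\infty)|\le Me^{-\kappa s}$ with $\kappa>0$.

Equation~\eqref{nf} has this form, with
\[
\Psi=p_0+p_1e^{-\gamma s}\mathcal F(p_2e^{-\theta_1s},\dots,p_{r+1}e^{-\theta_rs}),
\]
because powers of $\tilde t/t$ are analytic and can be absorbed in $p$. The 2D logarithm is $\Psi=p_0+p_1se^{-2s}$. In both cases the assumptions hold, for large $s_0$ and small $\eta$, as soon as $f$ is real analytic on $0<t\le1$. The radius of convergence of the normal form may be arbitrarily small.

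The scheme has two steps. First, let $\zeta(s)$ map $\Omega$ conformally onto the unit disc, with $\zeta(0)=0$ and $\zeta'(0)>0$. The data give the first $N$ terms of $g/(s+2)^k=\sum_jg_j\zeta^j$, and we set
\begin{equation}\label{SN}
S_N(s)=(s+2)^k\sum_{j<N}g_j\zeta(s)^j .
\end{equation}
Second, fix a compact neighborhood $P'\subset U$ of $P$, and let $J=[s_0+2,s_0+3]$. Among polynomials of degree at most $N$ that map $|t|\le e^{-s_0-1}$ into $P'$, choose $p_N$ to minimize
\begin{equation}\label{fit}
\max_{s\in J}\big|\Psi(p_N(e^{-s}),s)-S_N(s)\big| .
\end{equation}
The approximation $f_N$ equals $S_N$ for $s<s_0+2$, and equals the fitted normal form from there to the critical point.

\head{Theorem 2}
Under (i)--(iii),
\begin{equation}\label{main}
\sup_{0\le t\le1}|f(t)-f_N(t)|\le Ce^{-cN},
\end{equation}
with the same constants for all $f$ that satisfy the assumptions.

No method can do better than an exponential in general, since a background term $[(1-t)/4]^N$ is invisible in the data. Each phase is treated separately, so no amplitude ratio is needed. For the triangular and honeycomb Ising models, which are not self-dual, the exact solutions~\cite{houtappel} have the required logarithmic form, and the theorem is unconditional.

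The same idea reaches nonzero field, which Ref.~\cite{HS} left open. Suppose that near the critical point
\begin{equation}\label{field}
f(t,h)=f_a(t,h)+\Phi(\tilde t,\tilde h,\tilde u_1,\dots,\tilde u_r),
\end{equation}
where $t>0$ is now the high-temperature side. The known function $\Phi$ is even in $\tilde h$ and H\"older continuous for real arguments. For $\tilde t>0$ and small scaled fields it equals
\begin{equation}\label{wedge}
\tilde t^{2-\alpha}\mathcal F(\tilde h^2\tilde t^{-2y_h},\tilde u_1\tilde t^{\theta_1},\dots,\tilde u_r\tilde t^{\theta_r}),
\end{equation}
with $\mathcal F$ analytic at the origin. The unknown functions $f_a,\tilde t,\tilde h,\tilde u_i$ of $(t,h)$ are real for real arguments, and are analytic and bounded by $M$ for $|t|,|h|<2\rho_0$. They satisfy $\tilde t(0,0)=0$, $\partial_t\tilde t(0,0)\ge1/M$ and $\tilde h(t,0)=0$. Finally, $f$ is analytic, with a fixed bound, in a fixed complex neighborhood of each point $(t,0)$ with $0<t\le1$.

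\head{Theorem 3}
Suppose that $1,\alpha,y_h,\theta_1,\dots,\theta_r$ are rationally independent, and that $\mathcal F$ and each of its first derivatives are nonzero at the origin. If the double series of two such free energies about $(t,h)=(1,0)$ agree through total order $N$, then their $f_a,\tilde t,\tilde h^2,\tilde u_i$ and $f$ differ by at most $Ce^{-cN}$ on the whole real square $|t|,|h|\le\rho_0$.

Supercritical data therefore fix the normal form coordinates, and with them the free energy on both sides of the coexistence line.

What if we know the exponents but not $\mathcal F$? The usual practice is then to treat the amplitudes in the Wegner expansion $f=\sum_{\lambda\in\Lambda}c_\lambda t^\lambda$ as independent. For Eq.~\eqref{nf},
\begin{equation}\label{Lambda}
\Lambda=\mathbb N\cup\{\gamma+j+k_1\theta_1+\dots+k_r\theta_r:\ j,k_i\in\mathbb N\},
\end{equation}
where $\mathbb N=\{0,1,\dots\}$. For any locally finite $\Lambda\subset[0,\infty)$ containing $0$, consider the functions analytic in $\Omega$ with $|g|\le1$ and
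\begin{equation}\label{class}
g=\sum_{\lambda\in\Lambda}c_\lambda e^{-\lambda s}\ \ (\re s>s_0),\quad \sum_\lambda|c_\lambda|e^{-\lambda s_0}\le1 .
\end{equation}
Let $E_N$ be the smallest worst-case uniform error on $0\le t\le1$ that any method, linear or not, can achieve from $N$ coefficients.

Here the second step of our scheme becomes linear. Keep the $n$ exponents up to a cutoff $\lambda$, and let $Q$ be the combination of those exponentials that interpolates $S_N$ at $s=L+j/\lambda$, $0\le j<n$. Use $S_N$ for $s<L+n/\lambda$ and $Q$ beyond. This is a generalized Richardson extrapolation~\cite{sidi}.

\head{Theorem 4}
Let $d\ge1$.
(a) If $\Lambda$ has $O(u^d)$ elements below $u$, this scheme, with suitable $\lambda\propto N^{1/(2d-1)}$ and $L-s_0\propto\lambda^{d-1}$, gives
\[
E_N\le C\exp(-cN^{d/(2d-1)}).
\]
For every $\Lambda$, $E_N\le C\exp(-c\sqrt N)$.
(b) If the gaps of $\Lambda$ near $u$ are $O(u^{1-d})$, then
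\[
E_N\ge\exp(-CN^{d/(2d-1)}).
\]
If the gaps tend to zero, then $E_N=e^{-o(N)}$.
(c) For the set~\eqref{Lambda} and almost every $(\theta_1,\dots,\theta_r)$,
\begin{equation}
E_N=\exp\big(-N^{(r+1)/(2r+1)+o(1)}\big).
\end{equation}

A single irrational correction exponent thus rules out exponential convergence on this class. One typical irrelevant field gives the power $2/3$, two give $3/5$, and the power tends to $1/2$ as more are added. Comparison with Theorem~2 shows what the universal scaling function contributes: it ties the Wegner amplitudes together and restores the power $1$.

Finally, the expansion at $T_c$ may be only asymptotic, and may contain logarithms.

\head{Theorem 5}
Suppose $g$ is bounded for $s\ge0$ and $g\sim c_0+\sum_{\lambda>0}R_\lambda(s)e^{-\lambda s}$ as $s\to+\infty$, with polynomials $R_\lambda$ and a locally finite set of exponents.
(a) If $g$ is analytic and bounded in $\re s>-\eta$, $|\im s|<\eta$, then for every $A$ the linear scheme, based on this strip and on finitely many of the terms $s^le^{-\lambda s}$, has error $O(N^{-A})$.
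(b) Consider approximants $\sum_i\sum_{l\le l_i}t^{\gamma_i}(\log t)^lP_{il}(t)$, with polynomials $P_{il}$ of degree at most $N$ and a fixed finite list of $\gamma_i\ge0$ and $l_i$. If the expansion of $g$ contains a term not of this form, they cannot converge uniformly faster than every power of $N$.

Part (b) answers a question raised in Ref.~\cite{HS} about the 2D susceptibility $\chi$. If $t^{7/4}\chi$ contains arbitrarily high powers of $\log t$, as found in Ref.~\cite{orrick}, then analytic corrections cannot stand in for them without losing exponential convergence. Likewise in 3D, a form with polynomial amplitudes that stops at first order in $\tilde u$ cannot converge exponentially to a function containing the second-order term. The 3D fits of Ref.~\cite{HS} also adjust a pole, which this statement does not cover.

Several problems remain. For the 3D Ising model, Eqs.~\eqref{nf} and~\eqref{field} are RG hypotheses, and a lattice model has infinitely many irrelevant fields, so our 3D conclusions are conditional. We take $T_c$, the exponents and the a priori bounds as given. The proofs of Theorems~2 and~3 give no numerical value for $c$, and we have not tested the schemes on 3D series. Estimating $c$ for the 3D Ising scaling function, and extending Theorem~3 to systems without spin-flip symmetry, would indicate how many virial coefficients are needed to describe a near-critical liquid.

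\onecolumngrid
\bigskip
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section*{S1. The 2D Ising model: proof of Theorem 1}

\head{Analytic structure}
Differentiating Eq.~\eqref{F} gives $4m\,dF/dm=1-2K(m)/\pi$. The combination $K(m)+\pi^{-1}K(1-m)\log(1-m)$ is regular at $m=1$~\cite{WW}, and hence throughout $\mathbb C\setminus(-\infty,0]$. Integrating from $m=1$ gives
\[
F=a_*(m)\log(1-m)+b_*(m),
\]
with $a_*,b_*$ analytic in this cut plane and $a_*$ having a simple zero at $m=1$. Put $\tan\psi=X_cw$. Then $X=\tan(\pi/8-\psi)$ and
\[
m=\cos^24\psi,\qquad \frac{1-m}{z}=\frac{16X_c^2(1-X_c^2z)^2}{(1+X_c^2z)^4},\qquad
\tan(2\re\psi)=\frac{2X_c\re w}{1-X_c^2|w|^2}.
\]
If $|w|<1$, then $|\re\psi|<\pi/8$, so $\re\cos4\psi>0$ and $m\notin(-\infty,0]$. Also $(1-m)/z$ has no zeros or poles there. This proves (a), with $a(0)=0$.

If $|w|<1+\sqrt2$ and $\re w>0$, then $0<\re\psi<\pi/4$, so $\re\sin4\psi>0$ and $m\notin[1,\infty)$. Thus $F$ is analytic in the disc $|z|<R=(1+\sqrt2)^2$ cut along the negative axis. As $z\uparrow R$, which is $X\downarrow-X_c$, $1-m$ has a double zero and $F''(z)$ diverges.

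\head{The approximants as a series}
We use generalized Taylor polynomials of the kind introduced in Ref.~\cite{HW}. Put $z=e^{-s}$ and $(\mu_1,\mu_2,\dots)=(1,1,2,2,\dots)$. Let $\Pi_j(s)$ be the distribution function of a sum of independent exponential variables with rates $\mu_1,\dots,\mu_j$. The rates $1,\dots,n$ alone give $(1-e^{-s})^n$, so
\begin{equation}\label{Pi}
\Pi_j(s)=\int_0^s(1-e^{x-s})^{\lfloor j/2\rfloor}\,d(1-e^{-x})^{\lceil j/2\rceil}.
\end{equation}
The functions $1,\Pi_1,\dots,\Pi_{2n}$ span the space in Eq.~\eqref{Fn}. They satisfy $(1+\partial_s/\mu_j)\Pi_j=\Pi_{j-1}$, with $\Pi_0=1$, and $\Pi_j\sim\mu_1\cdots\mu_js^j/j!$ as $s\to0$. The functionals $\ell_j=\mu_j^{-1}\partial_s\prod_{i<j}(1+\partial_s/\mu_i)|_{s=0}$ therefore obey $\ell_j[\Pi_i]=\delta_{ij}$, and
\begin{equation}\label{newton}
F_n=F|_{z=1}+\sum_{j=1}^{2n}\ell_j[F]\,\Pi_j .
\end{equation}
Let $\mathcal D=z\partial_z=-\partial_s$ and $c_n[G]=\binom{\mathcal D}{n}^2G|_{z=1}$. Using $(\mathcal D-1)(zG)=z\mathcal DG$, we get
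\begin{equation}\label{ell}
\ell_{2n-1}[F]=-c_{n-1}[F']/n,\qquad \ell_{2n}[F]=\ell_{2n-1}[F]+c_n[F],
\end{equation}
where $F'=dF/dz$.

\head{Upper bound}
Let $G$ be $F$ or $F'$. In both cases $G=A\log z+B$ with $A,B$ analytic in $|z|<1$. The coefficient of $(xy)^n$ in $G((1+x)(1+y))$ is $c_n[G]$. Setting $x,y=re^{\pm i\vartheta}$ and averaging gives, for small $r$,
\[
H(r):=\sum_nc_n[G]r^{2n}=\frac1\pi\int_0^\pi G(1+r^2+2r\cos\vartheta)\,d\vartheta
=\frac1{2\pi i}\oint\frac{G(\xi)\,d\xi}{\sqrt{[\xi-(1+r)^2][\xi-(1-r)^2]}} .
\]
Fix $0<\rho<1$. Take as contour the image under $\xi=w^2$ of the boundary of $\{|w-1|^2<1+\rho,\ \re w>0\}$. It consists of an arc and the two sides of the cut $[-\rho,0]$. The radicand equals $[(w-1)^2-r^2][(w+1)^2-r^2]$, so the arc contributes a function analytic in $|r|^2<1+\rho$.

The contribution of the cut is even in $r$ and analytic for $|\re r|<1$. Put $y=1-r$ and $\tilde A(\xi,y)=A(\xi)[(2-y)^2-\xi]^{-1/2}$, which is analytic for $|\xi|,|y|<1$. Up to sign, the cut contributes
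\[
\int_{-\rho}^0\frac{\tilde A(\xi,y)\,d\xi}{\sqrt{y^2-\xi}}
=2\Big(\int_0^{\sqrt{y^2+\rho}}-\int_0^{y}\Big)\tilde A(y^2-x^2,y)\,dx .
\]
On straight paths, $y^2-x^2$ stays in the convex hull of $y^2$, $0$ and $-\rho$. The right side is therefore analytic in $|y|^2<\rho$. This disc contains every $r$ with $\re r\ge1$ and $|r|^2<1+\rho$. Letting $\rho\to1$, we see that $H$ is analytic in $|r|^2<2$. By Eq.~\eqref{ell}, $\limsup_j|\ell_j[F]|^{2/j}\le1/2$.

The region $|1-e^{-s}|<1$, $|\im s|<\pi/2$ is convex, and there Eq.~\eqref{Pi} gives $|\Pi_j|\le2j|s|$. So the sums~\eqref{newton} converge locally uniformly in that region. The limit has the Taylor coefficients of $F$ at $s=0$, and hence equals $F$. Since $0\le\Pi_j\le1$ for $s\ge0$, we obtain $\sup_T|F-F_n|\le\sum_{j>2n}|\ell_j[F]|$. This is the upper bound in (b).

\head{Lower bound}
Suppose $\sup_T|F-F_n|=O(\varrho^n)$. Then $\ell_{2n-1}[F]\Pi_{2n-1}+\ell_{2n}[F]\Pi_{2n}=O(\varrho^n)$ uniformly for $s\ge0$. Taking $s\to\infty$ bounds the sum of the two coefficients, so $\ell_{2n-1}[F](\Pi_{2n-1}-\Pi_{2n})=O(\varrho^n)$. Now $n(\Pi_{2n-1}-\Pi_{2n})=\Pi_{2n}'$ is a probability density of variance at most $\pi^2/3$. By Chebyshev's inequality its maximum is bounded below. Hence $\ell_j[F]=O(j\varrho^{j/2})$.

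For complex $|s|\le S$ and $0\le x\le1$,
\[
|1-e^{-xs}|\,|1-e^{-(1-x)s}|\le(e^{xS}-1)(e^{(1-x)S}-1)\le(e^{S/2}-1)^2 .
\]
Thus $|\Pi_j|\le C_S\,j\,(e^{S/2}-1)^j$, and the series continues $F$ analytically to $|s|<2\log(1+\varrho^{-1/2})$. If $\varrho<1/2$, this disc contains the singular point $s=-\log R$, a contradiction. This proves (b). The same argument with $\varrho=1$ shows that bounded approximants force analyticity on $1\le z<4$. The approximants of $1/(2-z)$ are therefore unbounded.

\head{The faster scheme}
The mean of $\cos^{2j}\vartheta$ is $4^{-j}\binom{2j}{j}$, so $F=\pi^{-1}\int_0^\pi\phi(m\cos^2\vartheta)\,d\vartheta$. By Eq.~\eqref{F}, $\phi=\frac12\log(1+\sqrt{1-y})=\frac12\log[2(1-\mu)]$. Jacobi's product~\cite{WW}, $1-\mu=\prod_{j\ \rm odd}[(1-q^j)/(1+q^j)]^8$, gives
\[
\phi=\tfrac12\log2-8\sum_{j\ \rm odd}\frac{\sigma_1(j)}{j}\,q^j .
\]
For $0\le y\le1$ we have $0\le\mu\le1/2$ and $0\le q\le e^{-\pi}$, which proves (c). Since $m=16X^2+\cdots$ and $q=y/64+\cdots$, the series through $X^{2n}$ determines $\phi_0,\dots,\phi_n$. The relative error quoted in the text uses $F\ge F|_{m=1}>0.236$.

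\section*{S2. Known scaling function: proofs of Theorems 2 and 3}

The first lemma is the standard estimate for conformal re-expansion~\cite{CD}, applied in the variable $\log t$ (compare Ref.~\cite{NT}).

\head{Lemma 1}
For real $s\ge0$, $|g(s)-S_N(s)|\le C(1+s)^{k+1}e^{-cN/(1+s)}$.

\emph{Proof.} The function $g/(s+2)^k$ is bounded in $\Omega$. So the $g_j$ are bounded, and the error is at most $C(s+2)^k\zeta^N/(1-\zeta)$. The hyperbolic distance in $\Omega$ from $0$ to $s$ is $\log[(1+\zeta)/(1-\zeta)]$. The distance from $s_0+1$ to $s\ge s_0+1$ is at most its value $\log(s-s_0)$ in the half-plane $\re s>s_0$. Hence $1-\zeta(s)\ge c/(1+s)$. $\square$

The second lemma is the reduction to finitely many sheets. It uses a finiteness argument familiar from the theory of Bautin ideals~\cite{FY}.

\head{Lemma 2}
Let $(D_j)_{j\in\mathbb Z}$ be uniformly bounded analytic functions on an open subset of $\mathbb C^n$. For each compact subset there are $j_0$ and $C$ such that, at every point $x$ of it,
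\[
\sup_{j}|D_j(x)|\le C\max_{|j|\le j_0}|D_j(x)| .
\]

\emph{Proof.} The ring of analytic germs at a point is Noetherian. So finitely many of the $D_j$ generate the ideal generated there by all of them. We use Cartan's theorem on division with bounds~\cite{GR}: given generators $D_i$ of an ideal of germs, the point has arbitrarily small neighborhoods $V$ on which every $D$, analytic near $\overline V$ and with germ in the ideal, can be written as $\sum_ih_iD_i$ with $\sup_V|h_i|\le C_V\sup_V|D|$. Applied to each $D_j$, this gives the inequality on $V$, with a constant independent of $j$. Finitely many such neighborhoods cover the compact set. $\square$

\head{Proof of Theorem 2}
The admissible polynomials form a nonempty compact set, so a minimizer exists. The Taylor polynomial of $p$ of degree $N$ differs from $p$ by $O(e^{-N})$ on $|t|\le e^{-s_0-1}$, and is admissible for large $N$. The function $\Psi$ is Lipschitz on $P'\times J$. By Lemma~1, the minimum of~\eqref{fit} is therefore $O(e^{-cN})$, and
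\[
\Delta(s)=\Psi(p(e^{-s}),s)-\Psi(p_N(e^{-s}),s)
\]
is $O(e^{-cN})$ on $J$. The function $\Delta/(s+2)^k$ is analytic and bounded in $\re s>s_0+1$, uniformly in $N$ and $f$. The harmonic measure of $J$ is bounded below on compact subsets of this half-plane. By the two-constants theorem, $\Delta=O(e^{-cN})$ on each fixed compact subset, with a smaller $c$.

Apply Lemma~2 to
\[
D_j(p,p',s)=\frac{\Psi(p,s+2\pi ij)-\Psi(p',s+2\pi ij)}{(1+|j|)^k}
\]
on the compact set $P'\times P'\times I$, where $I=s_0+2+i[-\pi,\pi]$. Here $p$ and $p'$ are points of $U$, so $j_0$ and $C$ depend on neither $N$ nor $f$. Since $p(e^{-s})$ and $p_N(e^{-s})$ have period $2\pi i$, for all $s\in I$ and $j\in\mathbb Z$,
\[
|\Delta(s+2\pi ij)|\le C(1+|j|)^k\max_{|l|\le j_0}|\Delta(s+2\pi il)|\le C(1+|j|)^ke^{-cN}.
\]
So $|\Delta/(s+2)^k|\le Ce^{-cN}$ on the whole line $\re s=s_0+2$. The maximum principle for bounded functions extends this to the half-plane on its right. For real $s_0+2\le s\le N$ we get $|\Delta|\le CN^ke^{-cN}$.

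For $s>N$, note that $\Psi(\cdot,\infty)$ is bounded and analytic on $U$, hence Lipschitz on $P'$. Both $p(t)-p(0)$ and $p_N(t)-p_N(0)$ are uniformly $O(t)$ by the Schwarz lemma. Assumption (iii) then gives $|\Delta(s)-\Delta(N)|\le Ce^{-\min(\kappa,1)N}$. Lemma~1 covers $s<s_0+2$. $\square$

\head{Proof of Theorem 3}
We use the following consequence of Hadamard's three-circles theorem, applied on complex lines along a chain of balls. If analytic functions on a connected domain obey fixed local bounds and are $O(e^{-cN})$ on one ball, then they are $O(e^{-c'N})$ on any fixed compact subset.

Choose $\rho$ small, and then $\rho'$ much smaller. On $W=\{\rho<|t|<3\rho,\ |h|<\rho'\}$ the ratio $\tilde t/t$ is close to $\partial_t\tilde t(0,0)$. The arguments $y_0=\tilde h^2\tilde t^{-2y_h}$ and $y_i=\tilde u_i\tilde t^{\theta_i}$ lie in a compact part of a polydisc where $\mathcal F=\sum_{\bf k}\mathcal F_{\bf k}y^{\bf k}$ converges. These choices are uniform over the class. Hence $f$ continues boundedly to the universal cover of $W$. After $j$ turns around $t=0$ its value is
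\begin{equation}\label{sheets}
f_a+\tilde t^{2-\alpha}\sum_{\bf k}\mathcal F_{\bf k}\,y^{\bf k}e^{2\pi ij\lambda_{\bf k}},\qquad
\lambda_{\bf k}=2-\alpha-2y_hk_0+\sum_{i\ge1}k_i\theta_i .
\end{equation}

The difference of the two free energies vanishes to order $N$ at $(1,0)$, so it is $O(2^{-N})$ on a fixed ball there. This smallness propagates along $h=0$ to a small ball $B$ around $(2\rho,0)$, and to any fixed number of sheets above $B$. Regard the difference of two expressions~\eqref{sheets} as a function $D_j$ of the two sets of values $(f_a,\tilde t^{2-\alpha},y)$. Lemma~2 shows that it is $O(e^{-cN})$ on $B$, uniformly in $j$.

The $\lambda_{\bf k}$ are distinct and nonzero modulo $1$, and the series converges absolutely. Averaging over $j$ against $1$ or $e^{-2\pi ij\lambda_{\bf k}}$ therefore isolates each term. The constant term and the terms with $|{\bf k}|\le1$ show that $f_a$, $\tilde t^{2-\alpha}$ and every $\tilde t^{2-\alpha}y_i$ agree to $O(e^{-cN})$ on $B$. There $\tilde t$ has small argument and is bounded away from zero, so $\tilde t$, $\tilde h^2$ and $\tilde u_i$ agree to the same accuracy.

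These functions are analytic and bounded in $|t|,|h|<2\rho_0$, so the agreement propagates to $|t|,|h|\le\rho_0$. For real arguments $|\tilde h|$ is a H\"older function of $\tilde h^2$. Evenness and H\"older continuity of $\Phi$ then give the bound for $f$. $\square$

\section*{S3. Known exponents: proofs of Theorems 4 and 5}

\head{Lemma 3}
Let $0=\lambda_0<\lambda_1\le\dots\le\lambda_{n-1}\le\lambda$, and let $Q$ be a combination of the $e^{-\lambda_is}$, where repeated exponents carry successive powers of $s$. Then
\[
\sup_{s\ge L+n/\lambda}|Q(s)|\le\mathcal L\max_{0\le j<n}|Q(L+j/\lambda)|,\qquad \mathcal L=4^n\prod_{i=1}^{n-1}\frac{\lambda}{\lambda_i}.
\]

\emph{Proof.} Let $z_i=e^{-\lambda_i/\lambda}$ and $x\ge n$. Write the polynomial that interpolates $z^x$ at the $z_i$ as
\[
\sum_{j<n}\omega_jz^j=\sum_{l<n}d_l\prod_{i<l}(z-z_i),
\]
where $d_l$ is the divided difference of $z^x$ at $z_0,\dots,z_l$. Then $Q(L+x/\lambda)=\sum_j\omega_jQ(L+j/\lambda)$. All divided differences of $z^x$ of order below $n$ are positive. Evaluate Newton's formula at $z_0=1$, with the nodes in the order $z_1,\dots,z_l,z_0$. It expresses $1$ as a sum of positive terms, the last being $d_l\prod_{i=1}^l(1-z_i)$. Since $1-z_i\ge\lambda_i/2\lambda$, we get $d_l\le\prod_{i=1}^l(2\lambda/\lambda_i)$. Finally $\sum_j|\omega_j|\le\sum_l2^ld_l\le\mathcal L$. $\square$

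The lemma also shows that the interpolation defining $Q$ has a unique solution. Let $g_\lambda$ be the part of the expansion of $g$ with exponents at most $\lambda$. Applying the lemma to $g_\lambda-Q$ bounds the uniform error of the linear scheme by
\begin{equation}\label{split}
(1+\mathcal L)\Big[\sup_{s\ge L}|g-g_\lambda|+\sup_{0\le s\le L+n/\lambda}|g-S_N|\Big].
\end{equation}

\head{Proof of Theorem 4(a)}
Let $n(u)$ count the exponents up to $u$. Then $\sum_{i=1}^{n-1}\log(\lambda/\lambda_i)\le\int_{\lambda_1}^\lambda n(u)\,du/u$, so $\mathcal L\le e^{B\lambda^d}$ for some $B$ and all large $\lambda$. Take $L=s_0+2B\lambda^{d-1}$. By Eq.~\eqref{class}, the first supremum in~\eqref{split} is at most $e^{-\lambda(L-s_0)}=e^{-2B\lambda^d}$. Since $L+n/\lambda=O(\lambda^{d-1})$, Lemma~1 with $k=0$ bounds the second by $C\lambda^{d-1}\exp(-cN/\lambda^{d-1})$. Choose $\lambda^{2d-1}=cN/2B$. The total is $O(\lambda^{d-1}e^{-B\lambda^d})$, as required.

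For arbitrary $\Lambda$, keep only the constant term, with $\lambda=\lambda_1/2$ and $L=s_0+\sqrt N$. Both suprema are then $O(e^{-c\sqrt N})$. $\square$

\head{Proof of Theorem 4(b)}
We construct a member of the class whose first $N$ coefficients vanish but which is not small at $T_c$. Suppose $\nu>0$ has the following property:
\begin{equation}\label{gap}
\text{every closed interval of length $\nu/2N$ in $[\nu^2/2N,\infty)$ meets $\Lambda$.}
\end{equation}
Let $\varphi(x)=\nu^2+2\int_0^x\max(y,\nu)\,dy$. Then $\varphi'\ge2\nu$, $\varphi'\ge2x$ and $\varphi\le2\nu^2+x^2$. By~\eqref{gap} there are $x_j\in[j-\frac12,j]$, $1\le j\le N$, with $\mu_j=\varphi(x_j)/2N\in\Lambda$. Define
\[
G(s)=1-\sum_{j=1}^NC_je^{-\mu_js},\qquad C_j=\prod_{i\ne j}\frac{\mu_i}{\mu_i-\mu_j}.
\]
The $C_j$ are the Lagrange weights for evaluating a polynomial at $0$ from its values at the $\mu_j$. Hence $G=O(s^N)$, while $G(\infty)=1$. From $|\varphi(x_i)-\varphi(x_j)|\ge|x_i^2-x_j^2|$ we get
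\[
|C_j|\le\prod_{i\ne j}\Big(1+\frac{2\nu^2}{i^2}\Big)\cdot\prod_{i\ne j}\frac{|i-j|\,(i+j)}{(|i-j|-\frac12)(i+j-1)}\cdot\prod_{i\ne j}\frac{i^2}{|i^2-j^2|}.
\]
The first product is at most $e^{\sqrt2\pi\nu}$, by the product formula for $\sinh$. The second is at most $(2N)^3$, because $\prod_{l\le N}l/(l-\frac12)\le2N$ and $\prod_{i\le N}(i+j)/(i+j-1)\le2N$. The third equals
\[
\frac{2\,N!^2}{(N-j)!\,(N+j)!}=2\prod_{l=1}^j\Big(1-\frac j{N+l}\Big)\le2e^{-j^2/2N}.
\]
Since $\mu_j\le\nu^2/N+j^2/2N$,
\[
Z:=1+\sum_j|C_j|e^{\mu_j}\le17N^4\exp(\sqrt2\pi\nu+\nu^2/N).
\]
The domain $\Omega$ lies in $\re s>-1$, so both functions $\pm G/Z$ belong to the class. They have the same data and differ by $2/Z$ at $T_c$. Thus $E_N\ge1/Z$.

If the gaps are $O(u^{1-d})$, then~\eqref{gap} holds for large $N$ with $\nu=CN^{d/(2d-1)}$ and $C$ large. In that case $\log Z=O(\nu)$. If the gaps tend to zero, then~\eqref{gap} holds with $\nu=\epsilon N$ for any $\epsilon>0$ and large $N$, which gives $E_N=e^{-o(N)}$. $\square$

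\head{Proof of Theorem 4(c)}
Part (a) applies with $d=r+1$. For $r=0$, so does (b). For $r\ge1$, let $\delta_n$ be the discrepancy of the points $\sum_ik_i\theta_i$ modulo $1$, with $0\le k_i<n$. The Erd\H os--Tur\'an inequality~\cite{KN} gives
\[
\delta_n\le Cn^{-r}+C\sum_{l=1}^{n^r}\frac1l\prod_{i=1}^r\min\Big(1,\frac1{n\|l\theta_i\|}\Big),
\]
where $\|\cdot\|$ is the distance to the nearest integer. The mean of the right side over $\theta$ modulo $1$ is $O(n^{-r}\log^{r+1}n)$. Fix $0<\epsilon<1$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $\theta$ we have $\delta_n\le n^{\epsilon-r}$ whenever $n$ is a large power of two.

Given a large $u$, take the largest such $n$ with $\gamma+n\sum_i\theta_i\le u$. Adding nonnegative integers to the numbers $\gamma+\sum_ik_i\theta_i$ shows that the gaps of $\Lambda$ beyond $u$ are $O(u^{\epsilon-r})$. So (b) applies with $d=r+1-\epsilon$. Let $\epsilon\to0$ along a sequence. $\square$

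\head{Proof of Theorem 5}
(a) In the strip, the hyperbolic distance from $0$ to $s\ge0$ is at most $2s/\eta$, so $1-\zeta(s)\ge e^{-2s/\eta}$. Fix $\lambda$ and take $L=(\eta/4)\log N$. Then $n$ and $\mathcal L$ are constants. The two suprema in~\eqref{split} are $O(N^{-\lambda\eta/4})$ and $O(e^{-c\sqrt N})$. Choose $\lambda=4A/\eta$.

(b) We use a Blaschke-product argument from the theory of M\"untz polynomials~\cite{BE}. Suppose the convergence is faster than every power. Write $g=\sum_jQ_j$, where $Q_j$ is the difference between the approximants of degrees $2^j$ and $2^{j-1}$, and $Q_0$ is the first approximant. Then $\|Q_j\|_\infty=O(2^{-jA})$ for every $A$.

The Laplace transform $\hat Q_j(x)=\int_0^\infty Q_je^{-xs}ds$ is rational, vanishes at infinity, and is bounded by $\|Q_j\|_\infty$ on $\re x\ge1$. Its poles lie among the points $-\mu$ with $\mu\in\gamma_i+\{0,\dots,2^j\}$, and the $i$th family allows order $l_i+1$. Multiply by $\prod_\mu(x+\mu)/(2+\mu-x)$, counted with multiplicity. This removes the poles and has modulus one on $\re x=1$. For $\re x\le1$ the maximum principle gives
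\[
|\hat Q_j(x)|\le\|Q_j\|_\infty\prod_\mu\Big|1+\frac{2-2x}{\mu+x}\Big|\le C\,2^{Cj}\,\|Q_j\|_\infty ,
\]
where the last bound holds on compact sets that avoid the allowed poles. The sum over $j$ converges on such sets. So $\hat g$ continues meromorphically to the plane, with only the allowed poles and orders. But a term $s^le^{-\lambda s}$ in the asymptotic expansion gives $\hat g$ a pole of order at least $l+1$ at $-\lambda$. For the missing term this is a contradiction. $\square$

\end{document}
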